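\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\L{\Lambda}
\def\O{\Omega}
\def\o{\omega}
\def\a{\alpha}
\def\g{\gamma}
\def\e{\varepsilon}
\def\FF{\mathcal{F}}
\def\TT{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\KK{\mathcal{K}}
\def\VV{\mathcal{V}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Random boundary laws]{Gradient Gibbs measures and random boundary laws on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider integer-valued gradient models on regular trees with an arbitrary positive summable transfer operator. K\"ulske and Schriever obtained tree-automorphism invariant gradient Gibbs measures from height-periodic boundary laws. We remove periodicity and prove the converse. The invariant gradient Gibbs measures are exactly the mixtures of pinned measures over reversible random boundary laws, and each has a unique such representation by normalizable laws with extremal Markov chains. In particular, each is the gradient of a Gibbs measure. This last fact needs no convexity or moment assumption, and extends to other graphs with a non-amenable group of symmetries.

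As applications, we show that no state built from a periodic boundary law is extremal. We also show that at every temperature there is a continuum of mixing invariant gradient Gibbs measures, and there are infinitely many homogeneous Markov chain Gibbs measures modulo height shift.
\end{abstract}

\maketitle

{\bf Mathematics Subject Classifications (2020).} 82B26 (primary); 60K35 (secondary)

{\bf Key words.} Gradient Gibbs measure, boundary law, random environment, height-offset variable, non-amenability, tree.

\section{Introduction}

A gradient model assigns an integer height to each vertex of a graph, and a weight $Q(k)$ to each edge across which the height changes by $k$. Its infinite-volume states come in two kinds. Gibbs measures describe the heights, and gradient Gibbs measures (GGMs) describe only their differences. This paper concerns the tree in which each vertex has $d+1\ge3$ neighbors, and the GGMs which are \emph{homogeneous}, that is, invariant under all tree automorphisms.

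\subsection{Known theory: boundary laws and homogeneous states}
Zachary \cite{Z83} showed that Markov chain Gibbs measures correspond to normalizable boundary laws. In the homogeneous case these are the positive solutions of
\begin{equation}\label{hom}
l=(Q*l)^d
\end{equation}
in $\ell^{(d+1)/d}(\Z)$. The main theorem of K\"ulske and Schriever \cite{KS17} associates a homogeneous GGM to each \emph{periodic} solution, by averaging pinned measures over one period. Periodic solutions were then constructed in \cite{HKLR19,HK21,AHKM24}. Henning and K\"ulske proved that the GGM determines the periodic solution up to a shift \cite{HK21}, and extended the construction to periodic laws which depend on the edge \cite{HK23}.

Abbondandolo and Majer \cite{AM26} recently proved that \eqref{hom} always has at least two normalizable solutions modulo shift. They obtain infinitely many under a non-degeneracy assumption, and for most models with jumps of size at most one. They leave open whether there are infinitely many for all, or even for generic, $Q$.

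\subsection{Known theory: lifting gradient states to Gibbs states}
A GGM is the gradient of a Gibbs measure if it has a height-offset variable in the sense of Sheffield \cite{Sh05}, that is, a reference height which can be read off at infinity. On trees, Lammers and Toninelli \cite{LT24} proved localization for graph homomorphisms by a log-concavity argument; see also \cite{HS26}. They also observed that the free state of that model lifts to a Gibbs measure and is not extremal. For general $Q$, Henning and K\"ulske \cite{HK24} lifted the free state and the states of period two, assuming $\sum_k k^2Q(k)<\infty$.

\subsection{Our question: which gradient Gibbs measures come from boundary laws?}
Three questions remain. Can one use solutions of \eqref{hom} which are neither normalizable nor periodic? Does some version of the construction produce \emph{all} homogeneous GGMs? Are the periodic states extremal? The last question is raised in \cite[Section 5.3]{KS17}.

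\subsection{Outline of our results}
We assume only that $Q$ is positive, even and summable. Section 2 contains the definitions.

In Section 3 we replace the average over a period by an average over a random boundary law satisfying a reversibility condition. This always gives a homogeneous GGM (Theorem \ref{construct}). For solutions of \eqref{hom}, the condition amounts to shift invariance of a possibly infinite measure $m$ on the solution set, and the GGM determines $m$ (Theorem \ref{constant}). Measures on a single orbit give back the homogeneous states of \cite{Z83} and \cite{KS17}.

In Section 4 we prove the main result, Theorem \ref{main}: the construction yields \emph{every} homogeneous GGM, and is a bijection when restricted to normalizable laws with extremal chains. The key step is Theorem \ref{lift}. It says that a GGM which is invariant under a non-amenable group always lifts to a Gibbs measure, and it bounds the height fluctuations in the extremal components.

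Section 5 contains applications. We characterize the extremal homogeneous GGMs and show that the periodic states have non-atomic tail (Theorem \ref{extremal}). We then show that for every $Q$ there is a continuum of mixing homogeneous GGMs, and that \eqref{hom} has infinitely many normalizable solutions modulo shift (Theorem \ref{many}). This answers the question of \cite{AM26} for positive summable $Q$. For the SOS model we obtain aperiodic delocalized states at every temperature. A variational lemma is proved in the Appendix.

\subsection{Comments and relation to earlier methods}
The proof of Theorem \ref{construct} follows the scheme of \cite{KS17}, which is to move the pinning site and then use the Gibbs property away from it. We combine this with the environment seen from a random walker \cite{Ko85}.

Theorem \ref{lift} uses Kesten's criterion \cite{Ke59}. That finitely supported covariances give a spectral bound is familiar from factors of i.i.d.\ processes \cite{BSV15}, and spectral gaps of invariant processes were applied to the Ising model in \cite{Hu20}. Here we apply such a bound to an infinite measure on heights, on the orthogonal complement of the tail. Non-atomic extremal decompositions were found earlier for finite-spin models at low temperature \cite{CKL23}.

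The variational problem in Section 5.2 and the existence of its maximizers are due to \cite{AM26}, following Lions \cite{Li84}. Replacing non-degeneracy by an isolation hypothesis when gluing solutions is an idea from Hamiltonian dynamics \cite{Se92,CR91}.

\section{The set-up and definitions}

Let $T=(V,E)$ be the tree of degree $d+1$, where $d\ge2$. Fix a root $o$ and write $|x|$ for the distance from $o$ to $x$. The free product of $d+1$ groups of order two acts freely and transitively on $T$, with generators mapping $o$ to its neighbors. We call it the group of \emph{translations}. For $\L\subset V$, let $\partial\L$ be the outer boundary. If $\L$ is a subtree and $y\in\partial\L$, then $y_\L$ is the neighbor of $y$ in $\L$.

On $\O=\Z^V$ let $\phi_x$ be the coordinates, $\FF_\L=\sigma(\phi_x:x\in\L)$, and let $\TT=\bigcap_{\L\text{ finite}}\FF_{\L^c}$ be the tail $\sigma$-algebra. Automorphisms act by $(g\o)_{gx}=\o_x$, and $\Z$ acts by the height shifts $\o\mapsto\o+k$.

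Throughout, $Q:\Z\to(0,\infty)$ is even and summable, and $Q_b(\o)=Q(\o_x-\o_y)$ for $b=\{x,y\}$. For finite $\L$, the probability kernel $\g_\L(\cdot\mid\o)$ keeps $\o$ outside $\L$ and resamples inside $\L$ with weights $\prod_{b\cap\L\ne\emptyset}Q_b$. A probability measure $\mu$ is a \emph{Gibbs measure} if $\mu\g_\L=\mu$ for all finite $\L$.

Let $\nabla:\O\to\O^\nabla=\O/\Z$ be the projection to gradient configurations. We identify functions and events on $\O^\nabla$ with shift-invariant ones on $\O$. The outer $\sigma$-algebra of \cite{KS17} is then $\sigma(\phi_x-\phi_y:x,y\notin\L)$, and the gradient tail $\TT^\nabla$ consists of the shift-invariant events in $\TT$. The gradient kernels are $\g'_\L(\cdot\mid\nabla\o)=\nabla\g_\L(\cdot\mid\o)$, so that
\begin{equation}\label{intertwine}
(\nabla\mu)\g'_\L=\nabla(\mu\g_\L)\quad\text{for every probability measure }\mu\text{ on }\O.
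\end{equation}

\begin{defn}
A probability measure $\nu$ on $\O^\nabla$ is a \emph{GGM} if $\nu\g'_\L=\nu$ for all finite $\L$. It is \emph{delocalized} if $\nu(\phi_x-\phi_o=k)\to0$ as $|x|\to\infty$, for each $k$. A homogeneous $\nu$ is \emph{mixing} if $\nu(B\cap gB')\to\nu(B)\nu(B')$ as $|go|\to\infty$, for all cylinder events $B,B'$.
\end{defn}

\begin{defn}
A \emph{boundary law} is a family $l$ of functions $l_{xy}:\Z\to(0,\infty)$, indexed by the oriented edges, such that
\begin{equation}\label{bl}
l_{xy}=c_{xy}\prod_{z\sim x,\ z\ne y}Q*l_{zx}
\end{equation}
with constants $c_{xy}>0$. It is \emph{normalizable} if $\sum_i\prod_{z\sim x}(Q*l_{zx})(i)<\infty$ for all $x$.
\end{defn}

We identify boundary laws which differ by a positive factor on each oriented edge, and call the resulting space $\LL$. Normalizing $l_{xy}(0)=1$ makes $\LL$ a Borel subset of a countable product of half-lines. Put $(gl)_{gx,gy}=l_{xy}$, and let $\theta_kf=f(\cdot+k)$ act on each $l_{xy}$.

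We use two classical results.

\smallskip
\noindent{\bf (Z)} \cite{Z83}. Each normalizable $l\in\LL$ defines a Gibbs measure $\mu^l$, a tree-indexed Markov chain, such that for finite subtrees $\L$
\begin{equation}\label{zach}
\mu^l(\phi_{\L\cup\partial\L}=\o_{\L\cup\partial\L})\ \propto\ \prod_{y\in\partial\L}l_{yy_\L}(\o_y)\prod_{b\cap\L\ne\emptyset}Q_b(\o).
\end{equation}
The map $l\mapsto\mu^l$ is injective, and its range contains every extremal Gibbs measure.

\smallskip
\noindent{\bf (G)} \cite[Sections 7.1 and 7.3]{Ge88}. A Gibbs measure is extremal if and only if it is trivial on $\TT$, and a GGM is extremal if and only if it is trivial on $\TT^\nabla$. If Gibbs measures exist, there is a $\TT$-measurable probability kernel $\o\mapsto\kappa^\o$ which is a version of $\mu(\cdot\mid\TT)$ for every Gibbs measure $\mu$. For $\mu$-almost every $\o$, the measure $\kappa^\o$ is an extremal Gibbs measure. If $\mu$ is itself extremal, then $\kappa^\o=\mu$ almost surely.

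\section{Construction of gradient measures via random boundary laws}

For $l\in\LL$ define the stochastic matrices
\[
P^l_{xy}(i,j)=\frac{Q(j-i)\,l_{yx}(j)}{(Q*l_{yx})(i)}.
\]
They satisfy $P^{\theta_kl}_{xy}(i,j)=P^l_{xy}(i+k,j+k)$. The \emph{pinned measure} $\mu^l_w$ is the law of the Markov chain which has height $0$ at $w$ and uses $P^l_{xy}$ on each edge pointing away from $w$.

Multiply these matrices over $\L\cup\partial\L$, where $\L\ni w$ is a finite subtree. At each $x\in\L\setminus\{w\}$, equation \eqref{bl} cancels the boundary law of the incoming edge against the denominators of the outgoing edges, up to a constant. Hence
\begin{equation}\label{pinned}
\mu^l_w(\phi_{\L\cup\partial\L}=\o_{\L\cup\partial\L})\ \propto\ \one_{\{\o_w=0\}}\prod_{y\in\partial\L}l_{yy_\L}(\o_y)\prod_{b\cap\L\ne\emptyset}Q_b(\o).
\end{equation}
If $\Delta\subset\L\setminus\{w\}$, only the last product depends on $\o_\Delta$. Letting $\L$ grow, we get
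\begin{equation}\label{restricted}
\mu^l_w\g_\Delta=\mu^l_w\quad\text{for all finite }\Delta\not\ni w.
\end{equation}
For normalizable $l$, comparison with \eqref{zach} gives $\mu_w^l=\mu^l(\cdot\mid\phi_w=0)$.

\begin{defn}
Let $\a$ be a probability measure on $\LL$ which is invariant under the automorphisms fixing $o$. Put $\a_x=g\a$, where $g$ is any automorphism with $go=x$. We call $\a$ \emph{reversible} if
\begin{equation}\label{rev}
\int\a_x(dl)\,P^l_{xy}(0,k)\,f(\theta_kl)=\int\a_y(dl)\,P^l_{yx}(0,-k)\,f(l)
\end{equation}
for all $x\sim y$, all $k\in\Z$ and all measurable $f\ge0$.
\end{defn}

One should think of $\a_x$ as the distribution of the boundary law seen from the height at $x$.

\begin{thm}\label{construct}
If $\a$ is reversible, then
\begin{equation}\label{mixture}
\nu^\a=\int\a_w(dl)\,\nabla\mu^l_w
\end{equation}
does not depend on $w$ and is a homogeneous GGM.
\end{thm}

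\begin{proof}
Call the right-hand side $\nu_w$. Let $x\sim y$, and prescribe the increments on a finite subtree containing $x$ and $y$, with $\phi_y-\phi_x=k$. Let $u(l)$ be the $\mu_x^l$-probability of the increments prescribed on the $x$-side of the edge $\{x,y\}$. Let $v(l)$ be the $\mu_y^l$-probability of those on the $y$-side. The whole event has probability
\[
P^l_{xy}(0,k)\,u(l)\,v(\theta_kl)\ \text{ under }\mu_x^l,\qquad
P^l_{yx}(0,-k)\,u(\theta_{-k}l)\,v(l)\ \text{ under }\mu_y^l.
\]
Equation \eqref{rev} with $f(l)=u(\theta_{-k}l)v(l)$ gives $\nu_x=\nu_y$. So all $\nu_w$ coincide.

Since $g\mu_o^l=\mu_{go}^{gl}$, we have $g\nu_o=\nu_{go}=\nu_o$ for every automorphism $g$. Finally, given a finite $\Delta$, choose $w\notin\Delta$. Then \eqref{restricted} and \eqref{intertwine} give $\nu_w\g'_\Delta=\nu_w$.
\end{proof}

We now specialize to boundary laws which do not depend on the edge. Each has exactly one multiple in the set $\BB$ of positive solutions of \eqref{hom}, so we regard $\BB$ as a subset of $\LL$. Put $p=(d+1)/d$. Then $l\in\BB$ is normalizable if and only if $l\in\ell^p(\Z)$. All $l\in\BB$ are bounded, because $l(i)\ge(Q(0)l(i))^d$ gives
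\begin{equation}\label{bounded}
l(i)^{d-1}\le Q(0)^{-d}.
\end{equation}
Call a measure $m$ on $\BB$, finite or not, \emph{admissible} if it is $\theta_1$-invariant and $\int l(0)^p\,m(dl)=1$.

\begin{thm}\label{constant}
\begin{enumerate}
\item[(a)] The reversible measures carried by $\BB$ are exactly the measures $\a(dl)=l(0)^pm(dl)$ with $m$ admissible. The associated GGM, written $\nu^m$, satisfies for finite subtrees $\L$
\begin{equation}\label{marginals}
\nu^m(\nabla\phi=\nabla\o\text{ on }\L\cup\partial\L)=\prod_{b\cap\L\ne\emptyset}Q_b(\o)\int m(dl)\prod_{y\in\partial\L}l(\o_y).
\end{equation}
\item[(b)] The map $m\mapsto\nu^m$ is injective.
\item[(c)] If $m$ is ergodic under $\theta_1$, then $\nu^m$ is mixing. Distinct ergodic $m$ give mutually singular GGMs.
\item[(d)] If $m$-almost every $l$ is non-normalizable, then $\nu^m$ is delocalized.
\end{enumerate}
\end{thm}

\begin{proof}
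(a) Here $\a_x=\a$ for all $x$, and $P^l_{xy}=P^l$ does not depend on the edge. Put $m=l(0)^{-p}\a$. Since $l^p=l\cdot(Q*l)$, equation \eqref{rev} reads
\[
\int m(dl)\,l(0)l(k)f(\theta_kl)=\int m(dl)\,l(0)l(-k)f(l).
\]
With $F(l)=l(0)l(-k)f(l)$, this says $m(F\circ\theta_k)=m(F)$, which is shift invariance. The proportionality factor in \eqref{pinned} is $(Q*l)(0)^{-(d+1)}=l(0)^{-p}$. This gives \eqref{marginals} when $\o_w=0$, and shift invariance removes that restriction.

(b) We have $|\partial\L|=2+(d-1)|\L|$, and on a single edge the increment $k$ has probability $Q(k)\int l(0)l(k)\,m(dl)$. So $\nu^m$ determines the $m$-integrals of all monomials in the $l(i)$ of degree $2+(d-1)n$, $n\ge0$. In particular it determines all joint moments of $(l(i)^{d-1})_{i\in\Z}$ under the finite measure $l(0)^2m(dl)$. By \eqref{bounded} these variables are bounded, and they determine $l$. The Stone--Weierstrass theorem shows that $m$ is determined.

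(c) By \eqref{rev}, the Markov operator $Kf(l)=\sum_kP^l(0,k)f(\theta_kl)$ is a self-adjoint contraction of $L^2(\a)$. If $Kf=\pm f$ with $f$ real, then
\[
\int\a(dl)\sum_kP^l(0,k)\bigl(f(\theta_kl)\mp f(l)\bigr)^2=0.
\]
All $P^l(0,k)$ are positive. So $f$ is constant if $Kf=f$, by ergodicity, and $f=0$ if $Kf=-f$, by the term $k=0$. The spectral theorem gives $K^nf\to\a(f)$ in $L^2(\a)$ for every $f$.

Let $B,B'$ be cylinder events on finite subtrees $\L,\L'$, and put $f_{B,x}(l)=\mu_x^l(B)$. Suppose $\L$ and $g\L'$ have distance $n\ge1$, attained at $x\in\L$ and $gy\in g\L'$. Pinning at $x$ gives
\[
\nu^m(B\cap gB')=\langle f_{B,x},K^nf_{B',y}\rangle_{L^2(\a)}.
\]
There are finitely many pairs $(x,y)$, so this tends to $\nu^m(B)\nu^m(B')$ as $n\to\infty$. Mixing measures are ergodic under translations, and distinct ergodic measures are mutually singular.

(d) The irreducible matrix $P^l$ has the invariant measure $l^p$. If this has infinite mass, then $P^l$ is not positive recurrent and $(P^l)^n(0,k)\to0$. Now apply dominated convergence to $\nu^m(\phi_x-\phi_o=k)=\int\a(dl)(P^l)^{|x|}(0,k)$.
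\end{proof}

\begin{rem}
If $l$ has period $q$ and $m$ is proportional to $\sum_{s=0}^{q-1}\delta_{\theta_sl}$, then $\nu^m$ is the measure in the main theorem of \cite{KS17}. For such $m$, part (b) is the identifiability theorem of \cite{HK21}. If $l$ is normalizable and $m$ is proportional to $\sum_{s\in\Z}\delta_{\theta_sl}$, then $\nu^m=\nabla\mu^l$.
\end{rem}

\section{Completeness by pinning at infinity}

The next theorem does not use the tree structure. The notions of Gibbs measure and GGM, and result (G), carry over unchanged to any infinite connected locally finite graph.

Let $\Gamma$ be a group with a finite symmetric generating set $S$. Let $\rho$ be the norm on $\ell^2(\Gamma)$ of the transition operator of the simple random walk with steps in $S$. By Kesten's theorem, $\rho<1$ if and only if $\Gamma$ is non-amenable. For the translations of $T$ one has $\rho=2\sqrt d/(d+1)$ \cite{Ke59}.

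\begin{thm}\label{lift}
Let a finitely generated non-amenable group $\Gamma$ act by automorphisms, with finite vertex stabilizers, on an infinite connected locally finite graph with a marked vertex $o$. Let $\nu$ be a $\Gamma$-invariant GGM.
\begin{enumerate}
\item[(a)] There are $\O_0\in\TT^\nabla$ with $\nu(\O_0)=1$ and a $\TT$-measurable $h:\O_0\to\Z$ with $h(\o+k)=h(\o)+k$. The law $\mu$ of $\phi-h(\phi)$ under $\nu$ is a Gibbs measure with $\nabla\mu=\nu$.
\item[(b)] Let $(\phi,\phi')$ have law $\int\mu(d\o)\,\kappa^\o\otimes\kappa^\o$, so that both are sampled from the same extremal component of $\mu$. Then for $0<a\le2$,
\[
\mathbb E|\phi_o-\phi'_o|^a\le\frac1{1-\rho}\,\frac1{|S|}\sum_{s\in S}\nu\bigl(|\phi_{so}-\phi_o|^a\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: an infinite measure on heights.} Define
\begin{equation}\label{M}
M(F)=\int\nu(d\zeta)\sum_{\o:\,\nabla\o=\zeta}F(\o).
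\end{equation}
This measure is $\sigma$-finite and invariant under $\Gamma$ and under height shifts. Its restriction to $\{\phi_w=k\}$ is the unique probability measure on that set with gradient $\nu$. If $w\notin\L$, applying $\g_\L$ to this restriction preserves both properties, by \eqref{intertwine}. Summing over $k$ gives $M\g_\L=M$.

Consequently $F\mapsto\g_\L F$ is the orthogonal projection of the complex Hilbert space $H=L^2(M)$ onto the subspace $H_\L$ of $\FF_{\L^c}$-measurable functions. Along an exhausting sequence $\L_n$, these projections converge strongly to the projection $\Pi$ onto $\bigcap_\L H_\L$.

Let $U_gF(\o)=F(g^{-1}\o)$ and $A=|S|^{-1}\sum_{s\in S}U_s$. The $U_g$ are unitary and permute the spaces $H_\L$. So $A$ is self-adjoint and commutes with $\Pi$.

\emph{Step 2: a spectral gap off the tail.} Let $H'$ be the closed spectral subspace of $A$ for the interval $[-\rho,\rho]$. We claim that $(1-\Pi)H\subset H'$.

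Let $F\in H$ depend on finitely many heights, and put $F'=F-\g_\L F$. Then $F'\perp H_\L$. Since the interaction is between nearest neighbors, $F'$ depends only on the heights in some finite set $\Delta$. If $g\Delta\cap\L=\emptyset$, then $U_gF'\in H_\L$, and so $\langle F',U_gF'\rangle=0$. As stabilizers are finite, this covers all but finitely many $g$, say all but $N_0$.

The $n$-step probabilities $\xi_n(g)$ of the walk on $\Gamma$ are at most $\rho^n$. Therefore
\[
\langle F',A^{2n}F'\rangle=\sum_g\xi_{2n}(g)\langle F',U_gF'\rangle\le N_0\|F'\|^2\rho^{2n}\quad\text{for all }n.
\]
The spectral measure of $F'$ is thus carried by $[-\rho,\rho]$, that is, $F'\in H'$. Letting $\L=\L_n$ grow gives $(1-\Pi)F\in H'$. Such $F$ are dense in $H$, and the claim follows.

Since $1-A\ge0$ on $\Pi H$ and $1-A\ge1-\rho$ on $(1-\Pi)H$, we obtain
\begin{equation}\label{gap}
\langle F,(1-\Pi)F\rangle\le\frac1{1-\rho}\langle F,(1-A)F\rangle\quad\text{for all }F\in H.
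\end{equation}

\emph{Step 3: no mass escapes in the height direction.} Pass to a subsequence along which $\g_{\L_n}\one_{\{\phi_o=0\}}$ converges $M$-almost everywhere, and set
\[
\pi_k(\o)=\liminf_n\g_{\L_n}(\phi_o=k\mid\o).
\]
These functions are $\TT$-measurable, satisfy $\pi_{k+j}(\o+j)=\pi_k(\o)$, and have $\sum_k\pi_k\le1$ by Fatou's lemma. By shift invariance of $M$, each $\pi_k$ is a version of $\Pi\one_{\{\phi_o=k\}}$. The function $\pi_{\phi_o+k}$ is shift-invariant, so we may put $\lambda_k=\nu(\pi_{\phi_o+k})$.

For finitely supported $f:\Z\to\C$, let $F=f(\phi_o)$ and $c_f(k)=\sum_j\overline{f(j)}f(j+k)$. Splitting $M$ according to the value of $\phi_o$ gives
\[
\|F\|^2=c_f(0),\qquad\langle F,\Pi F\rangle=\sum_k\lambda_kc_f(k),\qquad\langle F,U_sF\rangle=\nu\bigl(c_f(\phi_{so}-\phi_o)\bigr).
\]
Take $f(j)=N^{-1/2}e^{itj}\one_{\{0\le j<N\}}$, so that $c_f(k)=e^{itk}(1-|k|/N)_+$. Insert this in \eqref{gap}, take real parts and let $N\to\infty$. For every real $t$,
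\begin{equation}\label{fourier}
1-\sum_k\lambda_k\cos(tk)\le\frac1{1-\rho}\,\frac1{|S|}\sum_{s\in S}\nu\bigl(1-\cos(t(\phi_{so}-\phi_o))\bigr).
\end{equation}
At $t=0$ this says $\sum_k\lambda_k\ge1$. Hence $\O_0=\{\sum_k\pi_k=1\}$ has full $\nu$-measure.

\emph{Step 4: conclusion.} On $\O_0$ let $h=\min\{k:\sum_{j\le k}\pi_j\ge1/2\}$. This function is $\TT$-measurable and $h(\o+k)=h(\o)+k$. Each shift orbit in $\O_0$ meets $\{h=0\}$ exactly once. So $\mu=M(\,\cdot\cap\{h=0\})$ is a probability measure with gradient $\nu$. It is Gibbs because $M\g_\L=M$ and $\{h=0\}\in\TT$. This proves (a).

By backward martingale convergence, $\pi_k=\mu(\phi_o=k\mid\TT)$ holds $\mu$-almost surely. Thus $\lambda_k=\sum_j\mu(\pi_j\pi_{j+k})$ is the probability that $\phi'_o-\phi_o=k$. For $a<2$, integrate \eqref{fourier} against $t^{-1-a}dt$ on $(0,\infty)$. For $a=2$, divide by $t^2$ and let $t\to0$, using Fatou's lemma on the left and $1-\cos x\le x^2/2$ on the right. This proves (b).
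\end{proof}

On $T$, the constant in (b) is $(d+1)/(\sqrt d-1)^2$. We return to the tree for the rest of the paper.

\begin{thm}[Main theorem]\label{main}
A probability measure $\nu$ on $\O^\nabla$ is a homogeneous GGM if and only if $\nu=\nu^\a$ for some reversible $\a$. In that case there is exactly one reversible $\a$ with $\nu=\nu^\a$ such that $\a$-almost every $l$ is normalizable and $\mu^l$ is extremal. Moreover, $\nu$ is the gradient of a Gibbs measure.
\end{thm}

\begin{proof}
One direction is Theorem \ref{construct}. Conversely, let $\nu$ be a homogeneous GGM. Theorem \ref{lift}, applied to the translations, provides $h$ and proves the last assertion. The measure $M$ of \eqref{M} is the sum of the Gibbs measures $M(\,\cdot\cap\{h=k\})$, $k\in\Z$. By (G),
\begin{equation}\label{cond}
M(FG)=M\bigl(\kappa(F)\,G\bigr)\quad\text{for }F\ge0\text{ and }\TT\text{-measurable }G\ge0.
\end{equation}
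The sets $\{h=k\}$ show that $M$ is $\sigma$-finite on $\TT$. So \eqref{cond} determines $\kappa$ up to $M$-null sets. Both $M$ and $\TT$ are invariant under automorphisms and shifts. Hence, for each $g$ and $k$, we have $\kappa^{g\o}=g\kappa^\o$ and $\kappa^{\o-k}=\kappa^\o-k$ almost everywhere.

By (Z), almost everywhere $\kappa^\o=\mu^{L(\o)}$ for a unique normalizable $L(\o)\in\LL$. The map $L$ is $\TT$-measurable, since $L(\o)_{yx}(j)$ is proportional to $\kappa^\o(\phi_x=0,\phi_y=j)/Q(j)$. By uniqueness,
\[
L(g\o)=gL(\o),\qquad L(\o-k)=\theta_kL(\o)\qquad M\text{-a.e.}
\]
Let $\a_x$ be the law of $L$ under the probability measure $M(\,\cdot\cap\{\phi_x=0\})$, and put $\a=\a_o$. The first relation gives $g\a=\a_{go}$ for every $g$. Using \eqref{cond} twice,
\begin{equation}\label{disint}
\begin{split}
M\bigl(\one_{\{\phi_x=0\}}F\,f(L)\bigr)&=M\bigl(\kappa(\phi_x=0)\,\mu_x^L(F)\,f(L)\bigr)\\
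&=\int\a_x(dl)\,\mu_x^l(F)\,f(l).
\end{split}
\end{equation}
By \eqref{disint}, the two sides of \eqref{rev} equal
\[
M\bigl(\one_{\{\phi_x=0,\,\phi_y=k\}}f(\theta_kL)\bigr)\quad\text{and}\quad M\bigl(\one_{\{\phi_x=-k,\,\phi_y=0\}}f(L)\bigr).
\]
They agree by the substitution $\o\mapsto\o-k$. So $\a$ is reversible, and \eqref{disint} with $f=1$ gives $\nu=\nu^\a$.

Let $\a'$ be another measure with the stated properties. Then $\int\a'(dl)\mu_o^l$ is carried by $\{\phi_o=0\}$ and has gradient $\nu$, so it equals $M(\,\cdot\cap\{\phi_o=0\})$. If $\mu^l$ is extremal, then $L=l$ holds $\mu^l$-almost surely, and hence $\mu_o^l$-almost surely. So $\a'$ is the law of $L$ under $M(\,\cdot\cap\{\phi_o=0\})$, which is $\a$.
\end{proof}

\begin{rem}
The theorem applies to delocalized states, such as those of \cite{KS17}. There is no contradiction, because the lift is then not homogeneous. The normalizable laws in its decomposition depend on the edge, and the height around which $\mu^l$ concentrates varies from vertex to vertex.
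\end{rem}

\section{Applications}

\subsection{Extremality}

\begin{thm}\label{extremal}
Let $\nu$ be a homogeneous GGM.
\begin{enumerate}
\item[(a)] $\nu$ is an extremal GGM if and only if $\nu=\nabla\mu^l$ for a normalizable $l\in\BB$ such that $\mu^l$ is an extremal Gibbs measure.
\item[(b)] If $\nu$ is delocalized, then $\TT^\nabla$ has no atoms under $\nu$. In particular, no GGM built from a periodic $l\in\BB$ is extremal, including the free state.
\end{enumerate}
\end{thm}

\begin{proof}
Take $M$ and $h$ as above, and suppose $B$ is an atom of $\TT^\nabla$ under $\nu$. Let $\Gamma_B$ be the group of automorphisms which preserve $B$ up to null sets. For $g\in\Gamma_B$, the function $h(g\o)-h(\o)$ is $\TT^\nabla$-measurable, so it equals a constant $\chi(g)$ almost everywhere on $B$. The map $\chi:\Gamma_B\to\Z$ is a homomorphism. The Gibbs measure
\[
\mu_B=M(\,\cdot\cap B\cap\{h=0\})/\nu(B)
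\]
has gradient $\nu(\cdot\mid B)$, and $g\mu_B$ is $\mu_B$ shifted in height by $\chi(g)$.

(b) The images of $B$ are atoms of equal mass, so there are finitely many of them. The translations in $\Gamma_B$ therefore form a subgroup of finite index, which is non-amenable. Hence infinitely many translations $g$ satisfy $\chi(g)=0$. For these, $\phi_{go}$ has the same law as $\phi_o$ under $\mu_B$, so the variables $\phi_{go}-\phi_o$ are tight. As $\nu\ge\nu(B)\nabla\mu_B$, the measure $\nu$ is not delocalized. The last assertion follows from Theorem \ref{constant}(d) and (G).

(a) If $\nu$ is extremal, we may take $B=\O^\nabla$, and $\Gamma_B=\Aut(T)$. The homomorphism $\chi$ vanishes on involutions. It also vanishes on automorphisms fixing $o$, since these preserve the law of $\phi_o$. The two classes generate $\Aut(T)$, so $\mu=\mu_B$ is homogeneous.

For $B'\in\TT$, the event $\{\o:\o-h(\o)\in B'\}$ lies in $\TT^\nabla$ and has $\nu$-measure $\mu(B')$. Hence $\mu$ is extremal. By (Z), $\mu=\mu^l$ with $gl=l$ for all $g$, which means $l\in\BB$. The converse follows from (G), since $\TT^\nabla\subset\TT$.
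\end{proof}

\subsection{A continuum of states at every temperature}

\begin{thm}\label{many}
For every $d\ge2$ and every positive, even, summable $Q$, the following hold.
\begin{enumerate}
\item[(a)] $\BB$ contains infinitely many normalizable laws which are not shifts of each other. So there are infinitely many homogeneous Markov chain Gibbs measures modulo height shift.
\item[(b)] There is a continuum of mutually singular, mixing, homogeneous GGMs of the form $\nu^m$.
\item[(c)] If $\BB\cap\ell^p$ is countable, the measures $m$ in (b) can be chosen to be carried by laws which are neither periodic nor normalizable. The GGMs are then delocalized.
\end{enumerate}
\end{thm}

In this subsection and in the Appendix, $\|\cdot\|$ is the norm of $\ell^p(\Z)$. Put
\[
\Sigma=\{v\ge0:\|v\|=1\},\qquad\Phi(v)=\langle v,Q*v\rangle.
\]
We have $0<\sup_\Sigma\Phi\le\|Q\|_1$, since $p<2$. Multiplying $Q$ by a constant leaves the kernels unchanged and only rescales $\BB$. So we assume $\sup_\Sigma\Phi=1$, and we let $\KK=\{v\in\Sigma:\Phi(v)=1\}$. The following is proved in the Appendix.

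\begin{prop}\label{glue}
\begin{enumerate}
\item[(i)] $\KK$ is non-empty, closed in $\ell^p$, and contained in $\BB$.
\item[(ii)] Let $v_*$ be an isolated point of $\KK$. There are $\e>0$, $R_0$ and $0<r<\min\{1/4,\|v_*-\theta_1v_*\|/2\}$ with the following property, where $\VV=\{v\in\Sigma:\|v-v_*\|\le r\}$. Let $R\ge R_0$ be an integer. Let $C_1,\dots,C_n$ be disjoint finite intervals of $\Z$ with $C_j\supset[x_j-2R,x_j+2R]$, such that
\begin{equation}\label{far}
\sum_{k\ne j}\ \sum_{i\in C_j-C_k,\ |i|>R}Q(i)\le\e\quad\text{for all }j.
\end{equation}
Then there are $a_j\in[3/4,5/4]$ and $v_j$ supported in $C_j$, with $\theta_{x_j}v_j\in\VV$, such that $l=\sum_ja_jv_j$ satisfies \eqref{hom} at every point of $\bigcup_jC_j$.
\end{enumerate}
\end{prop}

The constants in (ii) do not depend on $n$, and no non-degeneracy is assumed.

\begin{proof}[Proof of Theorem \ref{many}]
Suppose first that $\KK$ has no isolated point. Then it is a non-empty perfect subset of a Banach space, so it contains a continuum of shift orbits. This gives (a). Each orbit carries an ergodic admissible measure, so (b) follows from Theorem \ref{constant}. The hypothesis of (c) fails in this case.

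Now let $v_*\in\KK$ be isolated. Note that pointwise limits of uniformly bounded functions pass through convolution with $Q$. Also, a non-zero non-negative solution of \eqref{hom} is strictly positive.

(a) Given $n$, choose $R\ge R_0$ with $n\sum_{|i|>R}Q(i)\le\e$ and $\|v_*\one_{\{|i|>R\}}\|\le r$. Apply Proposition \ref{glue} to $n$ adjacent intervals with fixed $x_j$, and let the outer endpoints of their union tend to $\pm\infty$. A pointwise subsequential limit $l$ solves \eqref{hom} on $\Z$. The restriction of each $v_j$ to $[x_j-R,x_j+R]$ has norm at least $1-2r\ge1/2$. Hence
\[
n(3/8)^p\le\|l\|^p\le n(5/4)^p.
\]
So $\BB\cap\ell^p$ contains elements of arbitrarily large norm, which proves (a).

(b), (c) Choose $R\ge R_0$ with $2\sum_{|i|>R}Q(i)\le\e$. Put $N=4R+3$ and $C_j=Nj+[-2R-1,2R+1]$ for $j\in\Z$. For fixed $j$, an integer lies in at most two of the sets $C_j-C_k$. So \eqref{far} holds for any finite collection of these intervals. For $s\in\{0,1\}$ let
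\[
Y_s=\{av:\ a\in[3/4,5/4],\ v\text{ supported in }C_0,\ \theta_sv\in\VV\}.
\]
These sets are compact, and they are disjoint by the choice of $r$. Let $X$ be the set of $l\in\BB$ such that $(\theta_{Nj}l)\one_{C_0}\in Y_0\cup Y_1$ for all $j$. It is compact in the product topology. Recording which $Y_s$ occurs at each $j$ defines a continuous map $X\to\{0,1\}^\Z$ which intertwines $\theta_N$ with the shift.

This map is onto. Indeed, given $\sigma\in\{0,1\}^\Z$, apply the proposition to the intervals $C_j$, $|j|\le n$, with $x_j=Nj+\sigma_j$, and take a pointwise subsequential limit as $n\to\infty$.

Ergodic measures lift along factor maps of compact systems. So for $0<t<1$, the Bernoulli measure with parameter $t$ is the image of a $\theta_N$-ergodic probability measure $m_t$ on $X$. The average $\bar m_t=N^{-1}\sum_{k=0}^{N-1}\theta_km_t$ is $\theta_1$-ergodic. It has at most $N$ ergodic components under $\theta_N$, so the map $t\mapsto\bar m_t$ is at most $N$-to-one.

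No element of $X$ is normalizable, and periodic elements have periodic codes, which form a Bernoulli null set. Rescale each $\bar m_t$ to be admissible, which is possible by \eqref{bounded}. Theorem \ref{constant} now gives (b) and (c).
\end{proof}

We do not know whether $\BB\cap\ell^p$ can be uncountable under our assumptions. If it is, Theorem \ref{many} makes no claim about aperiodic delocalized states. For the SOS model we can exclude this case.

\subsection{The SOS model}

\begin{thm}\label{sos}
Let $Q(k)=e^{-\beta|k|}$. For every $\beta>0$ and $d\ge2$, the set $\BB\cap\ell^p$ is countable. Hence there is a continuum of mutually singular, mixing, delocalized homogeneous GGMs, each different from every state built from a periodic $l\in\BB$.
\end{thm}

The reason is the absence of saddle connections for automorphisms of $\C^2$, which goes back to Ushiki \cite{Us80}. We include an argument for the form we need.

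\begin{proof}
We have $Q(k+1)+Q(k-1)=2\cosh\beta\;Q(k)-2\sinh\beta\;\one_{\{k=0\}}$. So for $l\in\BB$, the function $u=Q*l=l^{1/d}$ satisfies
\[
u(i+1)+u(i-1)=2\cosh\beta\;u(i)-2\sinh\beta\;u(i)^d.
\]
Thus $(u(i),u(i+1))_{i\in\Z}$ is an orbit of the polynomial automorphism
\[
(x,y)\mapsto(y,\ 2y\cosh\beta-2y^d\sinh\beta-x)
\]
of $\C^2$. The origin is a saddle with eigenvalues $e^{\pm\beta}$. Its stable and unstable manifolds are the images of injective holomorphic immersions $\psi_s,\psi_u:\C\to\C^2$, which send $0$ to the origin and are transverse there; see \cite{Hub05}. If $l\in\ell^p$, then $(u(0),u(1))$ lies on both manifolds, and this point determines $l$. It suffices to show that $Z=\{(z,w):\psi_s(z)=\psi_u(w)\}$ is discrete.

Suppose the closed set $Z'$ of non-isolated points of $Z$ is non-empty. At each of its points the two curves coincide locally, by the identity theorem. So $Z'$ is the graph of a biholomorphism between open subsets of $\C$. Gluing two copies of $\C$ along $Z'$ gives a connected Riemann surface, which is Hausdorff because $Z'$ is closed. It is not compact, since $\psi_s$ and $\psi_u$ define a non-constant holomorphic map on it.

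This surface receives a non-constant holomorphic map from $\C$, so by uniformization it is $\C$ or $\C\setminus\{0\}$. Injective entire functions are onto. Hence it is $\C$, and each of the two copies fills it. Then $(0,w)\in Z'$ for some $w$, and $w=0$ by injectivity. This contradicts transversality.

The second assertion follows from Theorems \ref{many}(c) and \ref{constant}(b).
\end{proof}

\section{Appendix}

We prove Proposition \ref{glue}. Put $c=\|Q\|_1\ge1$ and $D(v)=1-\Phi(v)$. We repeatedly use
\begin{equation}\label{young}
|\langle f,Q'*f'\rangle|\le\|Q'\|_1\|f\|_2\|f'\|_2\le\|Q'\|_1\|f\|\,\|f'\|.
\end{equation}

\subsection{Maximizers}
Let $v_n\in\Sigma$ converge pointwise to $v$, and put $t=1-\|v\|^p$. By the Brezis--Lieb lemma \cite{BL83}, $\|v_n-v\|^p\to t$. Also $v_n-v\to0$ weakly in $\ell^2$, so $\Phi(v_n)-\Phi(v)-\Phi(v_n-v)\to0$. Since $\Phi(f)\le\Phi(|f|)\le\|f\|^2$ for all $f$, we get
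\begin{equation}\label{split}
\limsup_n\Phi(v_n)\le(1-t)^{2/p}+t^{2/p}.
\end{equation}
The right-hand side is less than $1$ for $0<t<1$.

On $\Sigma$ we have $\Phi(v)\le c\|v\|_\infty^{2-p}$. So a maximizing sequence can be shifted to have $v_n(0)$ bounded below. A pointwise convergent subsequence then has $t<1$, and hence $t=0$. It converges in norm, so $\KK\ne\emptyset$. Continuity of $\Phi$ shows that $\KK$ is closed.

Any $v\in\KK$ maximizes $\Phi(f)-\|f\|^2$ over $f\ge0$. Differentiating in the $i$-th coordinate gives $(Q*v)(i)\le v(i)^{1/d}$, with equality if $v(i)>0$. The inequality forces $v(i)>0$, so $v\in\BB$. This proves (i).

Now let $v_*$ be isolated in $\KK$. Choose $0<r\le(17c)^{-2}$ with $2r<\|v_*-\theta_1v_*\|$ and $\VV\cap\KK=\{v_*\}$. Write $\tau_R(v)=\|v\one_{\{|i|>R\}}\|$. We claim that
\begin{gather}
\delta:=\inf\{D(v):v\in\Sigma,\ \|v-v_*\|=r\}>0,\label{delta}\\
e_R:=\sup_{v\in\VV}\Bigl(\tau_R(v)^2-\frac{D(v)}{16c}\Bigr)_+\longrightarrow0\quad\text{as }R\to\infty.\label{tails}
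\end{gather}
(An empty infimum is $+\infty$.) Take $v_n\in\VV$ and $R_n\to\infty$, and pass to a subsequence with $v_n\to v$ pointwise. Then $t=\lim_R\lim_n\tau_R(v_n)^p$. It follows that $t\le r^p$ and $\limsup_n\tau_{R_n}(v_n)^2\le t^{2/p}$. Since $2-p\ge1/2$, we have $t^{2/p}\le t\,r^{2-p}\le t/(17c)$. So \eqref{split} gives
\[
\liminf_nD(v_n)\ge t-t^{2/p}\ge16c\,t^{2/p}.
\]
This proves \eqref{tails}. If $D(v_n)\to0$, it also shows that $t=0$. Then $v_n$ converges in norm to a point of $\VV\cap\KK$, which is $v_*$. This proves \eqref{delta}.

\subsection{Gluing}
Put $\e=\min\{1/40,\delta/16\}$. Let $\tilde v_R$ be $v_*\one_{\{|i|\le R\}}$ divided by its norm, so that $\tilde v_R\to v_*$. Choose $R_0\ge1$ such that, for $R\ge R_0$,
\begin{equation}\label{R0}
\tau_R(v_*)\le r,\qquad\tilde v_R\in\VV,\qquad2D(\tilde v_R)+16c\,e_R<\delta/2.
\end{equation}
Consider tuples $\mathbf v=(v_1,\dots,v_n)$ with $v_j$ supported in $C_j$ and $\theta_{x_j}v_j\in\VV$. They form a non-empty compact set. Put
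\[
G_{jk}=\langle v_j,Q*v_k\rangle\ge0,\qquad I_j=\sum_{k\ne j}G_{jk},\qquad\tau=\max_j\tau_R(\theta_{x_j}v_j)\le2r.
\]

\emph{Step 1: interactions are small.} By \eqref{young} and \eqref{far}, the terms of $Q$ with $|i|>R$ contribute at most $\e$ to $I_j$. Suppose two points of $C_j$ and $C_k$, $k\ne j$, are within distance $R$. Then they are at distance more than $R$ from $x_j$ and $x_k$ respectively. For given $j$ this happens for at most two values of $k$. Hence
\begin{equation}\label{I}
I_j\le2c\tau^2+\e\le\tfrac1{20}.
\end{equation}
By \eqref{young} we also have $1\ge G_{jj}\ge1-2cr\ge\frac{19}{20}$.

\emph{Step 2: minimizing over the amplitudes.} For $a\in[3/4,5/4]^n$ let
\[
J(a,\mathbf v)=\frac12\sum_{j,k}G_{jk}a_ja_k-\frac1p\sum_ja_j^p,\qquad\partial_{a_j}J=\sum_kG_{jk}a_k-a_j^{1/d}.
\]
The Hessian in $a$ has diagonal entries at least $\frac{19}{20}-\frac23>\frac1{20}$, and its off-diagonal row sums are at most $\frac1{20}$. So $J$ is strictly convex in $a$. Moreover,
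\[
\begin{split}
\partial_{a_j}J&\le\tfrac34+\tfrac1{16}-\sqrt{3/4}<0\quad\text{if }a_j=\tfrac34,\\
\partial_{a_j}J&\ge\tfrac{19}{16}-\sqrt{5/4}>0\quad\text{if }a_j=\tfrac54.
\end{split}
\]
Thus $J(\cdot,\mathbf v)$ has a unique minimizer $a(\mathbf v)$. It is interior and depends continuously on $\mathbf v$.

\emph{Step 3: maximizing over the shapes.} Let $\mathbf v$ maximize the continuous function $J(a(\mathbf v),\mathbf v)$. For any other tuple $\mathbf v'$,
\begin{equation}\label{compare}
J(a(\mathbf v'),\mathbf v')\le J(a(\mathbf v),\mathbf v)\le J(a(\mathbf v'),\mathbf v).
\end{equation}
Obtain $\mathbf v'$ by replacing $v_j$ with $\theta_{-x_j}\tilde v_R$, and write $a'=a(\mathbf v')$. The new interactions are non-negative, so \eqref{compare} gives
\[
\tfrac12(a'_j)^2\bigl(D(v_j)-D(\tilde v_R)\bigr)\le\tfrac54a'_jI_j.
\]
Hence $D(v_j)\le D(\tilde v_R)+4I_j$. Let $D_*=\max_jD(v_j)$. By \eqref{I} and \eqref{tails},
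\[
D_*\le D(\tilde v_R)+8c\tau^2+4\e\le D(\tilde v_R)+8c\,e_R+\tfrac12D_*+4\e.
\]
With \eqref{R0} this gives $D_*<\delta$. By \eqref{delta}, $\|\theta_{x_j}v_j-v_*\|<r$ for every $j$.

\emph{Step 4: the equation.} Let $a=a(\mathbf v)$ and $l=\sum_ja_jv_j$. The condition $\partial_{a_j}J=0$ says $\langle v_j,Q*l\rangle=a_j^{1/d}$. For $i\in C_j$, replace $v_j$ by
\[
v_j(s)=(v_j+s\one_{\{i\}})/\|v_j+s\one_{\{i\}}\|.
\]
By Step 3 this is allowed for small $s\ge0$, and also for small $s<0$ if $v_j(i)>0$. Its derivative at $s=0$ is $\one_{\{i\}}-v_j(i)^{1/d}v_j$. Divide the inequality between the outer terms of \eqref{compare} by $s>0$ and let $s\to0$. Continuity of $a(\cdot)$ gives
\[
0\ge a_j\bigl\langle\one_{\{i\}}-v_j(i)^{1/d}v_j,\ Q*l\bigr\rangle=a_j\bigl((Q*l)(i)-l(i)^{1/d}\bigr).
\]
As $Q*l>0$, this forces $l(i)>0$. Negative $s$ then gives the reverse inequality. So $l(i)=(Q*l)(i)^d$, which proves (ii). \qed

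\begin{thebibliography}{99}

\bibitem{AHKM24} A. Abbondandolo, F. Henning, C. K\"ulske, P. Majer, Infinite-volume states with irreducible localization sets for gradient models on trees, \emph{J. Stat. Phys.} 191 (2024), no. 63.

\bibitem{AM26} A. Abbondandolo, P. Majer, Gibbs measures on Cayley trees and homoclinic orbits, arXiv:2610.33287 (2026).

\bibitem{BSV15} \'A. Backhausz, B. Szegedy, B. Vir\'ag, Ramanujan graphings and correlation decay in local algorithms, \emph{Random Structures Algorithms} 47 (2015).

\bibitem{BL83} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983).

\bibitem{CKL23} L. Coquille, C. K\"ulske, A. Le Ny, Continuity of the extremal decomposition of the free state for finite-spin models on Cayley trees, preprint (2023).

\bibitem{CR91} V. Coti Zelati, P. H. Rabinowitz, Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials, \emph{J. Amer. Math. Soc.} 4 (1991).

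\bibitem{Ge88} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

\bibitem{HS26} A. Heller, Y. Spinka, Random homomorphisms and Lipschitz functions on trees, arXiv:2606.29426 (2026).

\bibitem{HK21} F. Henning, C. K\"ulske, Coexistence of localized Gibbs measures and delocalized gradient Gibbs measures on trees, \emph{Ann. Appl. Probab.} 31 (2021), 2284--2310.

\bibitem{HK23} F. Henning, C. K\"ulske, Existence of gradient Gibbs measures on regular trees which are not translation invariant, \emph{Ann. Appl. Probab.} 33 (2023), 3010--3038.

\bibitem{HK24} F. Henning, C. K\"ulske, Height-offset variables and pinning at infinity for gradient Gibbs measures on trees, arXiv:2411.13465.

\bibitem{HKLR19} F. Henning, C. K\"ulske, A. Le Ny, U. A. Rozikov, Gradient Gibbs measures for the SOS model with countable values on a Cayley tree, \emph{Electron. J. Probab.} 24 (2019), no. 104.

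\bibitem{Hub05} J. H. Hubbard, Parametrizing unstable and very unstable manifolds, \emph{Mosc. Math. J.} 5 (2005).

\bibitem{Hu20} T. Hutchcroft, Continuity of the Ising phase transition on nonamenable groups, arXiv:2007.15625.

\bibitem{Ke59} H. Kesten, Symmetric random walks on groups, \emph{Trans. Amer. Math. Soc.} 92 (1959); Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959).

\bibitem{Ko85} S. M. Kozlov, The method of averaging and walks in inhomogeneous environments, \emph{Russian Math. Surveys} 40 (1985).

\bibitem{KS17} C. K\"ulske, P. Schriever, Gradient Gibbs measures and fuzzy transformations on trees, \emph{Markov Process. Related Fields} 23 (2017), 553--590; arXiv:1609.00159.

\bibitem{LT24} P. Lammers, F. Toninelli, Height function localisation on trees, \emph{Combin. Probab. Comput.} 33 (2024), 50--64.

\bibitem{Li84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

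\bibitem{Se92} \'E. S\'er\'e, Existence of infinitely many homoclinic orbits in Hamiltonian systems, \emph{Math. Z.} 209 (1992).

\bibitem{Sh05} S. Sheffield, Random surfaces, \emph{Ast\'erisque} 304 (2005).

\bibitem{Us80} S. Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques, \emph{C. R. Acad. Sci. Paris} 291 (1980).

\bibitem{Z83} S. Zachary, Countable state space Markov random fields and Markov chains on trees, \emph{Ann. Probab.} 11 (1983), 894--903.

\end{thebibliography}

\end{document}
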